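\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\lead}{lead}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title{An elementary proof of generic smoothness in rigid geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Rigid analytic spaces, generic flatness, generic smoothness, Gr\"obner bases}
\subjclass{14G22, 13P10}

\begin{abstract}
We give a short proof of the generic flatness and generic smoothness theorem of Bhatt--Hansen and Ducros for rigid analytic spaces. Flatness comes from dividing power series after inverting finitely many leading coefficients. Smoothness is proved independently, by differentiating in the completed residue field of the Gauss point. The argument needs no formal models, cotangent complexes or d\'evissages.
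\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

In this note, we give an elementary proof of the geometric theorem \cite[Theorem 1.1]{BH} on which Bhatt and Hansen build their six functor formalism for Zariski-constructible sheaves. We prove it in the following form (see Remark~\ref{rmk:earlier} for the earlier proofs).

\begin{theorem}[Generic smoothness, Theorems~\ref{thm:flat}, \ref{thm:smooth} and \ref{thm:proper}]
\label{thm:main}
Let $Y$ be a reduced rigid space over a nonarchimedean field $K$, and let $f:X\to Y$ be a quasicompact morphism of rigid spaces.
\begin{enumerate}
\item The map $f$ is flat over some dense open $U\subset Y$.
\item Suppose that $K$ has characteristic zero and that $X$ is smooth. Then $f$ is smooth over some dense open $U\subset Y$. When $f$ is also proper, the largest such $U$ is Zariski-open.
\end{enumerate}
In both parts, one can take $U$ to contain every weakly Shilov point of $Y$.
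\end{theorem}

The points in the last sentence play the role that generic points play for schemes. We only need to know them in one local shape.

\begin{definition}[Weakly Shilov points and valued algebras, \S\ref{ss:shilov}]
Following \cite{BH}, a point of a rigid space is \emph{weakly Shilov} if it belongs to the Shilov boundary of some open affinoid. We call a nonzero affinoid algebra $A$ \emph{valued} if its supremum seminorm is a multiplicative norm. In that case we denote this norm by $|\cdot|$, and the point of $\Spa A$ that it defines by $\eta_A$.
\end{definition}

\begin{example}
The Tate algebra $T=K\langle t_1,\dots,t_d\rangle$ is valued, and $\eta_T$ is the Gauss point of the polydisc.
\end{example}

Every weakly Shilov point of a reduced space is locally of the form $\eta_A$. So the task is to find $h\in A$ of norm $1$ such that $f$ is flat, or smooth, over the open set $\{|h|=1\}$. The obstacle to copying the proofs for schemes is that passing to the fibre over $\eta_A$ involves a completion as well as a localization. We get around it by using only those features of a power series that survive a small perturbation. For flatness, the feature is the leading exponent. We present $X$ by an ideal of $A\langle z_1,\dots,z_n\rangle$ and invert finitely many leading coefficients, after which the ideal becomes a direct summand (Proposition~\ref{prop:free}). For smoothness, the feature is being close to $1$. Noether normalization reduces us to $A=T$, where the derivations $\partial/\partial t_i$ show that the equations of the critical locus generate the unit ideal over the Gauss point. Approximating the resulting identity and clearing denominators produces $h$ (Proposition~\ref{prop:sard}).

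\begin{remark}[Earlier proofs]
\label{rmk:earlier}
Bhatt and Hansen prove (1) for geometrically reduced $Y$, using the reduced fibre theorem of Bosch--L\"utkebohmert--Raynaud and flatness criteria for non-noetherian formal schemes. For (2), they show that the fibres over Shilov points are regular, by means of the analytic cotangent complex of Gabber--Ramero and a theorem of Quillen. They then combine this with (1) and a fibral criterion for smoothness. As they explain, the theorem can also be extracted from Ducros' memoir \cite[Theorems 5.3.4, 6.3.7, 10.3.7 and 10.7.2]{Ducros}, where it rests on a general theory of flatness built from analytic d\'evissages and the local rings of generic fibres. Ducros allows any reduced base, so no part of the statement above is new. He also treats non-strict Berkovich spaces and all Abhyankar points, which we do not consider.

We use no result of either work. Our inputs are the textbook facts listed in the conventions and in \S\ref{ss:tools}, together with Kiehl's finiteness theorem for the assertion about proper maps.
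\end{remark}

\begin{remark}[Sources of the method]
The idea of working at weakly Shilov or Abhyankar points comes from \cite{BH,Ducros}. Proposition~\ref{prop:free} is an analytic version of the Gr\"obner basis proof of Grothendieck's generic freeness lemma, due to Vasconcelos \cite{Vas} (see also \cite{CRS}). Leading terms in Tate algebras over a field are studied in \cite{CVV}, and Ohkubo \cite[\S 3]{Ohkubo}, following Xiao, applies Gr\"obner bases to families of rigid spaces over annuli. Proposition~\ref{prop:sard} is modelled on the separability argument for varieties \cite[III.10.5--10.7]{Hart}. It depends on the linear independence of the $dt_i$ over the Gauss point, which is well known; Temkin \cite{TemMet} proves much finer metric statements.
\end{remark}

The sheaf theory of \cite[\S\S 3--4]{BH} draws on Theorem~\ref{thm:main} only once, through the proper case of (2), in the proof that proper direct images preserve Zariski-constructibility \cite[Theorem 3.10]{BH}. The argument below can therefore be substituted for \cite[\S 2]{BH} with no change to those applications, which we do not revisit.

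\subsection*{Conventions}

Nonarchimedean fields are complete for a nontrivial absolute value, and $K$ always denotes one. A rigid space is an adic space locally of finite type over $K$, and $\Spa A$ stands for $\Spa(A,A^\circ)$. For a rank one point $y$, we normalize $|\cdot|_y$ to extend the absolute value of $K$. For $h\in A^\circ$, we put
\[ U(h)=\{|h|=1\}=\Spa A\langle 1/h\rangle\subset\Spa A, \]
so that $U(h_1h_2)=U(h_1)\cap U(h_2)$. We use the following standard facts about a nonzero affinoid algebra $A$.

\begin{enumerate}
\item[(a)] Ideals of $A$ are closed, and there is a finite injection $K\langle t_1,\dots,t_d\rangle\to A$. In particular, the residue fields at maximal ideals are finite over $K$ \cite[\S\S 6.1.1--6.1.2]{BGR}.

\item[(b)] If $|a|_{\sup}\neq0$, then $|ca^m|_{\sup}=1$ for some $c\in K$ and $m\geq1$ \cite[6.2.1/4]{BGR}. If $A$ is reduced, then $|\cdot|_{\sup}$ is a complete norm defining the topology of $A$ \cite[6.2.4/1]{BGR}.

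\item[(c)] We have $|a|_y\leq|a|_{\sup}$ at each rank one point $y$. The Shilov boundary $\Gamma$ is a finite nonempty set of rank one points, minimal with the property that $|a|_{\sup}=\max_{y\in\Gamma}|a|_y$ for all $a\in A$ \cite[2.4.4--2.4.5]{Ber}.

\item[(d)] A morphism $\Spa B\to\Spa A$ is flat if $A\to B$ is flat \cite[Bemerkung 3.8]{KiehlFam}. The ring $A\langle z\rangle=A\langle z_1,\dots,z_n\rangle$ is flat over $A$: on finite modules, $M\otimes_AA\langle z\rangle=M\langle z\rangle$ is exact in $M$ by the open mapping theorem.
\end{enumerate}

\section{Flatness and smoothness near Shilov points}

In this section, we prove Theorem~\ref{thm:main}. The two main steps, Propositions~\ref{prop:sard} and \ref{prop:free}, are independent of each other.

\subsection{Shilov points and valued algebras}
\label{ss:shilov}

Weakly Shilov points are dense in any rigid space, since Shilov boundaries are nonempty. We first put them in the promised shape.

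\begin{lemma}
\label{lem:shape}
Let $y$ be a weakly Shilov point of a reduced rigid space $Y$. Then there is an open affinoid $\Spa A\subset Y$ such that $A$ is valued and $y=\eta_A$.
\end{lemma}

\begin{proof}
Say $y$ lies in the Shilov boundary $\Gamma$ of $\Spa A_0\subset Y$. By minimality of $\Gamma$, some $g\in A_0$ has $|g|_y>|g|_{y'}$ for all $y'\in\Gamma\smallsetminus\{y\}$; if $\Gamma=\{y\}$, take $g=1$. By (b), we may assume $|g|_y=|g|_{\sup}=1$. Put $A=A_0\langle1/g\rangle$, so that $y\in\Spa A$. For $a\in A_0$ and a rank one point $w\in\Spa A$, we have
\[ |a|_w=|ag^m|_w\leq\max_{y'\in\Gamma}|ag^m|_{y'}\longrightarrow|a|_y\qquad\text{as }m\to\infty. \]
Hence $|\cdot|_w\leq|\cdot|_y$ on $A_0[1/g]$, and so on $A$ by density. The supremum seminorm of $A$ therefore equals $|\cdot|_y$, which is multiplicative. It is a norm because $A$ is reduced.
\end{proof}

\begin{lemma}
\label{lem:loc}
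Let $A$ be valued, and let $h\in A$ have norm $1$. Then $A\langle1/h\rangle$ is the completion of $A[1/h]$ for the multiplicative norm $|a/h^m|=|a|$.
\end{lemma}

\begin{proof}
The element $1/h$ is power-bounded in this completion. Let $\varphi$ be any continuous $K$-algebra map from $A$ to a Banach algebra in which $\varphi(h)$ has a power-bounded inverse. By (b), there is a constant $C$ with $\|\varphi(a)\varphi(h)^{-m}\|\leq C|a|$ for all $a$ and $m$, so $\varphi$ extends uniquely to the completion. This is the universal property of $A\langle1/h\rangle$.
\end{proof}

\subsection{Tools involving differentials}
\label{ss:tools}

For a map $A\to B$ of affinoid algebras, $\Omega_{B/A}$ denotes the finite $B$-module of continuous differentials. Every continuous $A$-derivation from $B$ to a Banach $B$-module factors through it \cite[1.6.1--1.6.2]{Huber}. We recall the Jacobian criteria, which read as they do for schemes.

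\begin{proposition}[Huber]
\label{prop:jac}
Let $f:X\to Y$ and $\pi:Y\to S$ be morphisms of rigid spaces.
\begin{enumerate}
\item If $X$ is smooth, then $\Omega_{X/K}$ is locally free. If $Y$ is smooth as well, then $f$ is smooth exactly when $f^*\Omega_{Y/K}\to\Omega_{X/K}$ is injective on the fibre at each point of $X$.
\item If $\Omega_{Y/S}=0$ and $\pi\circ f$ is smooth, then $f$ is smooth.
\item The locus in $X$ where $f$ is smooth is Zariski-open.
\end{enumerate}
\end{proposition}

\begin{proof}
See \cite[Propositions 1.6.7--1.6.9]{Huber}. In (2), the hypothesis says that $\pi$ is unramified, so an infinitesimal lift over $S$ is automatically a lift over $Y$. For (3), write $f$ locally as $A\to B=A\langle z_1,\dots,z_n\rangle/I$. Smoothness is then equivalent to the fibrewise injectivity of $d:I/I^2\to B^n$. If this map is injective on the fibre at a prime of $B$, then it is split injective on a Zariski neighbourhood of that prime.
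\end{proof}

\subsection{Critical points over a polydisc}

In this subsection, we prove generic smoothness when the target is a polydisc.

\begin{notation}
Let $T=K\langle t_1,\dots,t_d\rangle$, and let $F$ be the completion of $\Frac T$ for the Gauss norm. The derivations $\partial_i=\partial/\partial t_i$ satisfy $|\partial_ia|\leq|a|$ on $T$, and hence on $\Frac T$ by the quotient rule. So they extend to continuous $K$-derivations of $F$. Here and below, $z=(z_1,\dots,z_n)$ is a tuple of variables, and $\|\sum c_\nu z^\nu\|=\max|c_\nu|$.
\end{notation}

\begin{proposition}
\label{prop:sard}
Assume that $K$ has characteristic zero. Let $T\to B$ be a map of affinoid algebras, with $\Spa B$ smooth over $K$. Then $\Spa B\to\Spa T$ is smooth over $U(h)$ for some $h\in T$ of norm $1$.
\end{proposition}

\begin{proof}
Let $J\subset B$ be the ideal defining the zero scheme of the section $\omega=dt_1\wedge\dots\wedge dt_d$ of the finite projective module $\bigwedge^d\Omega_{B/K}$. By Proposition~\ref{prop:jac} (1), the map is smooth away from $\Spa(B/J)$. Write $B/J=T\langle z\rangle/I$.

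We claim that $I$ generates the unit ideal of $F\langle z\rangle$. If not, applying (a) over $F$ gives a finite extension $E/F$ and a continuous $F$-algebra map $F\langle z\rangle\to E$ killing $I$. This induces a continuous $T$-algebra map $\varphi:B\to E$ killing $J$. As $E/F$ is separable, each $\partial_i$ extends to a derivation of $E$. The extension is continuous, since in an $F$-basis $(\varepsilon_k)$ of $E$ it is given by
\[ \textstyle\sum_k c_k\varepsilon_k\longmapsto\sum_k\big(\partial_i(c_k)\varepsilon_k+c_k\partial_i(\varepsilon_k)\big). \]
The continuous derivations $\partial_i\circ\varphi:B\to E$ now give $E$-linear forms $\lambda_i$ on $\Omega_{B/K}\otimes_BE$ with $\lambda_i(dt_j)=\delta_{ij}$. So the $dt_j$ are linearly independent in this vector space, and $\omega\otimes1\neq0$. This contradicts $\varphi(J)=0$, and proves the claim.

We can thus write $1=\sum_jp_jg_j$ with $g_j\in I$ and $p_j\in F\langle z\rangle$. Approximate the $p_j$ by polynomials $q_j\in(\Frac T)[z]$, closely enough that $\|1-\sum_jq_jg_j\|<1$. Let $h\in T$ be a common denominator of the $q_j$, scaled by a constant to have norm $1$. Then $g=\sum_j(hq_j)g_j$ lies in $I$, and $\|h-g\|<1$. Hence $h$ is topologically nilpotent in $B/J$, so no point of $\Spa(B/J)$ lies over $U(h)$.
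\end{proof}

\subsection{Generic flatness}

The field $K$ now has arbitrary characteristic. This subsection is devoted to part (1) of Theorem~\ref{thm:main}.

\begin{theorem}
\label{thm:flat}
A quasicompact morphism $f:X\to Y$ of rigid spaces, with $Y$ reduced, is flat over an open subset that contains every weakly Shilov point of $Y$. Such a subset is dense.
\end{theorem}

The theorem will follow from an affinoid form of generic freeness.

\begin{proposition}
\label{prop:free}
Let $A$ be a valued affinoid algebra, and let $B=A\langle z\rangle/I$. There is an $h\in A$ of norm $1$ such that, with $A'=A\langle1/h\rangle$, the $A'$-module $B\widehat\otimes_AA'$ is isomorphic to a direct summand of $A'\langle z\rangle$. In particular, it is flat over $A'$.
\end{proposition}

\begin{proof}
Order $\mathbf N^n$ first by total degree and then lexicographically. This is a well-ordering compatible with addition. Let $g=\sum c_\nu z^\nu$ be a nonzero series whose coefficients tend to zero in a ring with a multiplicative norm. Define $\lead(g)$ to be the largest $\nu$ with $|c_\nu|=\|g\|$. Directly from the definition:
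\begin{enumerate}
\item[(i)] $\lead(az^\mu g)=\mu+\lead(g)$ for every nonzero scalar $a$;
\item[(ii)] $\lead(g')=\lead(g)$ whenever $\|g'-g\|<\|g\|$.
\end{enumerate}
Put $\Lambda=\{\lead(g):0\neq g\in I\}$. By (i) and Dickson's lemma (monomial ideals are finitely generated), there are $g_1,\dots,g_r\in I$, with leading exponents $\nu_1,\dots,\nu_r$, such that $\Lambda=\bigcup_i(\nu_i+\mathbf N^n)$. Let $a_i\in A$ be the coefficient of $z^{\nu_i}$ in $g_i$. Using (b), choose $h=c(a_1\cdots a_r)^m$ of norm $1$. The $a_i$ are units in $A'$, which we equip with the multiplicative norm of Lemma~\ref{lem:loc}.

Write $P=A'\langle z\rangle$, so that $B\widehat\otimes_AA'=P/IP$. Let $N\subset P$ be the $A'$-submodule of series in which no monomial $z^\nu$ with $\nu\in\Lambda$ occurs. It suffices to show that $P=IP\oplus N$; flatness then follows from (d).

First, we check that $IP\cap N=0$. Polynomials over $A[1/h]$ are dense in $P$, so the elements $g/h^k$ with $g\in I$ and $k\geq0$ are dense in $IP$. By (i) and (ii), every nonzero element of $IP$ therefore has its leading exponent in $\Lambda$, and cannot lie in $N$.

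Next, we check that $IP+N=P$. For $\nu\notin\Lambda$, put $e_\nu=z^\nu\in N$. For $\nu\in\Lambda$, pick $i$ with $\nu\in\nu_i+\mathbf N^n$ and put $e_\nu=a_i^{-1}z^{\nu-\nu_i}g_i\in IP$. Separating the monomials below and above $z^\nu$ gives
\[ e_\nu=z^\nu+u_\nu+v_\nu,\qquad\|u_\nu\|\leq1,\qquad\|v_\nu\|\leq\rho<1, \]
where $\rho$ is independent of $\nu$ because there are only finitely many $g_i$. Let $\Phi$ and $\Phi_0$ be the continuous $A'$-linear endomorphisms of $P$ with $\Phi(z^\nu)=e_\nu$ and $\Phi_0(z^\nu)=z^\nu+u_\nu$. The map $\Phi_0$ is unitriangular with entries in the unit ball $R$ of $A'$, so it is bijective on $R[z]$ by induction on $\nu$. Thus $\Phi_0$ has an inverse on $P$ of operator norm at most $1$. Since $\|\Phi-\Phi_0\|\leq\rho<1$, the geometric series shows that $\Phi$ is invertible too. Every element of $P$ can therefore be written as $\sum b_\nu e_\nu$ with $b_\nu\to0$ in $A'$. The terms with $\nu\in\Lambda$ sum to an element of the closed ideal $IP$, and the others sum to an element of $N$.
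\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
Flatness is local on the target, so we need only find a suitable neighbourhood of each weakly Shilov point $y$. By Lemma~\ref{lem:shape}, we may assume that $Y=\Spa A$ with $A$ valued and $y=\eta_A$. Then $X$ is a finite union of open affinoids $X_j$. By Proposition~\ref{prop:free} and (d), each $X_j\to Y$ is flat over some $U(h_j)$ with $|h_j|=1$. So $f$ is flat over the neighbourhood $\bigcap_jU(h_j)$ of $y$.
\end{proof}

\subsection{Generic smoothness}

It remains to pass from the polydisc of Proposition~\ref{prop:sard} to a general target.

\begin{theorem}
\label{thm:smooth}
Assume that $K$ has characteristic zero. A quasicompact morphism $f:X\to Y$ from a smooth rigid space to a reduced one is smooth over an open subset that contains every weakly Shilov point of $Y$. Such a subset is dense.
\end{theorem}

\begin{proof}
As in the proof of Theorem~\ref{thm:flat}, we may assume that $X$ is affinoid and that $Y=\Spa A$ with $A$ valued. We must show that $f$ is smooth over a neighbourhood of $\eta_A$.

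Choose a finite injection $T\to A$, and let $\pi:Y\to\Spa T$ be the induced map. It is surjective on maximal ideals, so the supremum norm of $A$ restricts to that of $T$. In other words, $\pi(\eta_A)=\eta_T$. As $A$ is a domain, $A\otimes_T\Frac T$ is a finite field extension of $\Frac T$, necessarily separable. The finite $T$-module $\Omega_{A/T}$ is therefore killed by a nonzero $h_1\in T$, which we scale to have norm $1$. By Proposition~\ref{prop:sard}, the composite $\pi\circ f$ is smooth over $U(h_2)$ for some $h_2\in T$ of norm $1$. Proposition~\ref{prop:jac} (2) now shows that $f$ is smooth over $\pi^{-1}(U(h_1h_2))$, and this open set contains $\eta_A$.
\end{proof}

The refinement for proper maps is deduced in the same way as in \cite{BH}.

\begin{theorem}
\label{thm:proper}
In the situation of Theorem~\ref{thm:smooth}, suppose that $f$ is proper. Then the largest open $U\subset Y$ over which $f$ is smooth is Zariski-open and dense.
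\end{theorem}

\begin{proof}
By Proposition~\ref{prop:jac} (3), the points where $f$ is not smooth form a Zariski-closed subset $Z\subset X$, which we give the reduced structure. Proper direct images of coherent sheaves are coherent \cite{Kiehl},\footnote{Kiehl's notion of properness agrees with Huber's by \cite{TemLoc}.} so $f_*\mathcal O_Z$ is coherent and has Zariski-closed support. For an open $V\subset Y$, the map $f$ is smooth over $V$ if and only if $Z\cap f^{-1}(V)$ is empty, that is, if and only if $(f_*\mathcal O_Z)|_V=0$. Hence $U$ is the complement of the support of $f_*\mathcal O_Z$. It is dense by Theorem~\ref{thm:smooth}.
\end{proof}

\end{document}
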